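\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Optimal Thermal Insulation]{Optimal Thermal Insulation: A Sharp Lower Bound and Bodies of Variable Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caffarelli and Kriventsov showed that a body $\W$ held at constant temperature has an optimal insulator, in which the temperature stays above a positive number depending on $\W$. We replace this number by $(1+13nh^2/C_0)^{-1/2}$, which is independent of $\W$, and show that the factor $13n$ is optimal up to an absolute constant. We also extend both the existence theorem and the lower bound, in a weak $SBV$ formulation, to bodies of nonconstant temperature, where the cost is no longer an energy. In the plane, the optimal insulator is an open set away from the body.
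\end{abstract}

\maketitle

\section{Introduction}

This article concerns the following free boundary problem from \cite{CK,BL}. A body occupies a nonempty bounded open set $\W\subset\R^n$, $n\ge2$, and is kept at temperature $1$. It is wrapped in an insulator $A\supset\W$, which costs $C_0>0$ per unit volume and loses heat according to the Robin condition $\p_Nu+hu=0$, where $h>0$ and $N$ is the outer normal. Since the best insulator may touch itself, one extends the temperature by zero and minimizes
\begin{equation}\label{eq:F}
F(u)=\int_{\R^n}|\n u|^2+h\int_{J_u}\overline u^2+\underline u^2\,d\cH^{n-1}+C_0|\{u>0\}|
\end{equation}
among $u\in SBV(\R^n)$ with $0\le u\le1$ and $u=1$ on $\W$. Here $\overline u>\underline u$ are the traces on the jump set $J_u$.

The main theorem of Caffarelli and Kriventsov \cite[Theorem 1.1]{CK} states that a minimizer exists and takes its values in $\{0\}\cup[\delta,1]$, for some $\delta=\delta(\W)>0$. This number is the input to the regularity theory of \cite{CK,K,LM}, and the value obtained for it is exponentially small in a power of the diameter of $\W$. Our first goal is to find its true size.

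\begin{theorem}\label{thm:main}
For every $\W$, every minimizer of $F$ satisfies
\[
u\ge\Big(1+\frac{13\,n\,h^2}{C_0}\Big)^{-1/2}\qquad\text{a.e. on }\{u>0\}.
\]
\end{theorem}

Let $\delta_*$ be the largest lower bound valid for all bodies and all minimizers. By scaling, it depends only on $n$ and $\lambda=h^2/C_0$.

\begin{theorem}\label{thm:sharp}
We have $\delta_*(n,\lambda)\le2\lambda^{-1/2}$ for all $n$ and $\lambda$, and
\[
\liminf_{\lambda\searrow0}\frac{\delta_*(n,\lambda)^{-2}-1}{\lambda}\ge\frac{\pi(n-2)}{128}.
\]
\end{theorem}

Thus in each dimension $\delta_*$ is comparable to $\min\{1,\sqrt{C_0}/h\}$ over the whole range of the parameters. Moreover, the best factor in Theorem \ref{thm:main} lies between $(n-2)/41$ and $13n$.

Our second goal is to remove the assumption that the body has constant temperature. Let $\phi\in C^1(\R^n)$ have bounded gradient and satisfy $0<m\le\phi\le M$. The problem, listed among the open questions of \cite{CK}, is to minimize
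\begin{equation}\label{eq:strong}
\int_{\p\W}-\p_Nu\,d\cH^{n-1}+C_0|A|,
\end{equation}
where $u=\phi$ on $\W$, $u$ is harmonic in $A\sm\overline\W$, and $\p_Nu+hu=0$ on $\p A$. The heat loss is now different from the energy of $u$, so the equation has to be carried along as a constraint. This constraint is not closed under limits. A finely perforated crack becomes a crack which conducts heat, and such a crack can lower the cost.

We use the following weak formulation. Let $\cS$ be the class of bounded $w\ge0$ with $(w-\e)_+\in SBV(\R^n)$ for all $\e>0$ and $F(w)<\infty$. Let $\cT$ consist of the functions $\Phi(x,t)\in C^1(\R^n\times[0,\infty))$ with $\Phi(x,0)=0$ whose derivatives are bounded on every strip $\R^n\times[0,T]$. Write $\Phi[w](x)=\Phi(x,w(x))$. A function $u\in\cS$ with $u=\phi$ on $\W$ is a \emph{steady state with datum $\phi$} if
\begin{equation}\label{eq:steady}
\int\n u\cdot\n\big(\Phi[u]\big)+h\int_{J_u}\overline u\,\Phi(x,\overline u)+\underline u\,\Phi(x,\underline u)\,d\cH^{n-1}=0
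\end{equation}
for all $\Phi\in\cT$ with $\Phi[u]=0$ on $\W$. The dependence of $\Phi$ on $t$ allows the two sides of a crack to be tested separately. The \emph{heat loss} $Q(u)$ is the value of the left-hand side of \eqref{eq:steady} on any $\Phi$ with $\Phi[u]=1$ on $\W$, and the cost is
\[
G(u)=Q(u)+C_0|\{u>0\}|.
\]
If $u$ is bounded away from zero on $\{u>0\}$, then $Q(u)=h\int_{J_u}\overline u+\underline u$. The solution of the Robin problem in a bounded Lipschitz set $A\supset\overline\W$, extended by zero, is a steady state whose cost is \eqref{eq:strong}.

\begin{theorem}\label{thm:variable}
There is a minimizer of $G$ among the steady states with datum $\phi$. Every minimizer $u$ lies in $SBV(\R^n)$, has $\cH^{n-1}(J_u)<\infty$, and takes values in $\{0\}\cup[m\delta,M]$ almost everywhere, where
\begin{equation}\label{eq:delta}
\delta^{-2}=1+K^2\log(6K^2)\,\frac{n\,m\,h^2}{C_0},\qquad K=1+\frac{M^2}{m^2}.
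\end{equation}
If $n=2$, then outside $\overline\W$ the jump set agrees with a closed set $\Sigma_u$ up to an $\cH^1$-null set, and $\{u>0\}\sm(\Sigma_u\cup\overline\W)$ is an open set on which $u$ is harmonic.
\end{theorem}

When $\phi\equiv1$, the minimizers of $G$ are exactly those of $F$. Theorem \ref{thm:variable} therefore contains both \cite[Theorem 1.1]{CK} and Theorem \ref{thm:main}.

Several questions remain. The factor $n$ in Theorem \ref{thm:main} is shown to be necessary only for small $\lambda$. For nonconstant $\phi$, Theorem \ref{thm:variable} falls short of a classical solution of \eqref{eq:strong}. Equation \eqref{eq:steady} allows the two sides of a crack to exchange heat through a null set on which their temperatures agree, and we do not rule this out. The minimum of $G$ is at most the infimum of \eqref{eq:strong} over Lipschitz sets, but we do not prove equality. We also do not know whether $J_u$ is essentially closed when $n\ge3$.

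The paper is arranged as follows. Section 2 introduces a relaxed problem, Section 3 contains the lower bound, and Section 4 constructs minimizers. Section 5 proves Theorem \ref{thm:sharp}, and Section 6 treats the plane.

Lower bounds of this kind go back to \cite{BL,CK}, and we use the device from \cite{CK} of deleting a sublevel set and deriving a differential inequality. Later versions appear in \cite{BG,BGN,BNNT}. The ones known to us concern energy functionals, and their constants depend on the total volume or energy. The Dirichlet analogue of \eqref{eq:strong} is studied in \cite{ACS,BMMTV}. The idea of removing a relaxed measure by means of the adjoint state is used for Dirichlet problems in \cite{BV}. In Section 6 we work with the geometric mean of the state and its adjoint, as in \cite{Ho,MTV}, and adapt the monotonicity arguments of \cite{DF,BL}.

\section{Notation and Tools}

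Integrals over rectifiable sets are with respect to $\cH^{n-1}$, and $\Per$ denotes perimeter. We use the chain rule, the coarea formula, slicing and traces in $BV$ as presented in \cite{AFP}. Set $X=\R^n\times[0,\infty)$.

\subsection{Functions of Bounded Variation}

For $w\in\cS$ we have $\n w=0$ a.e. on $\{w=0\}$, and $w^2\in SBV(\R^n)$. If $\Phi\in\cT$ is nonnegative, then $\Phi[w]\in\cS$, by the chain rule and the bound $\Phi\le Ct$. We lift the two energies of $w$ to measures on $X$:
\[
\int\xi\,d\gamma_w=\int\xi[w]\,|\n w|^2,\qquad
\int\xi\,d\nu_w=h\int_{J_w}\overline w^2\xi(x,\overline w)+\underline w^2\xi(x,\underline w).
\]

Ambrosio's theorem \cite[Theorems 4.7, 4.8]{AFP} concerns uniformly bounded sequences in $SBV$ whose Dirichlet energies and jump set measures are bounded. A subsequence then converges in $L^1_{loc}$ to a function in $SBV_{loc}$, the gradients converge weakly in $L^2$, and the measure of the jump set in any open set is lower semicontinuous.

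\begin{lemma}\label{lem:sbv}
Let $w_k\in\cS$ with $\sup_k(\|w_k\|_\infty+F(w_k))<\infty$. Along a subsequence, $w_k\to w\in\cS$ a.e., and
\[
\int B[w_k]\cdot\n w_k\to\int B[w]\cdot\n w
\]
for all $B\in C_c(X;\R^n)$ with $B(x,0)=0$. Any weak-$*$ limits of $\gamma_{w_k}$ and $\nu_{w_k}$ are bounded below by $\gamma_w$ and $\nu_w$, respectively.
\end{lemma}

\begin{proof}
Apply Ambrosio's theorem to $(w_k-\e)_+$, whose jump set has measure at most $C\e^{-2}$, and take a diagonal subsequence. This gives $w$. It also gives the stated limit when $B$ is supported in $\{t>0\}$, and the general case follows by uniform approximation.

Neither $\gamma_w$ nor $\nu_w$ charges $\{t=0\}$, so it is enough to prove the last assertion on $\{t>0\}$. For continuous $\xi\ge0$ with compact support there, $\sqrt{\xi[w_k]}\n w_k\rightharpoonup\sqrt{\xi[w]}\n w$ in $L^2$, which settles $\gamma_w$. For $B\in C^1_c(\{t>0\};\R^n)$ the chain rule gives
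\[
\int_{J_w}\big(B(x,\overline w)-B(x,\underline w)\big)\cdot N_w=-\int(\dvg_xB)[w]+(\p_tB)[w]\cdot\n w ,
\]
with $N_w$ the normal to $J_w$. The left-hand side is the action on $B$ of a vector measure with total variation $\nu_w/(ht^2)$. The right-hand side is continuous along our sequence, so the claim for $\nu_w$ is the lower semicontinuity of total variation. Together with Fatou's lemma, these bounds give $F(w)<\infty$.
\end{proof}

\subsection{Media and Their Heat Loss}

Let $C^1_b$ be the space of bounded $C^1$ functions on $\R^n$ with bounded gradient. A \emph{datum} is an $f\in C^1_b$ with $\inf f>0$. A \emph{medium} with datum $f$ is a triple $(w,\mu,\nu)$ where $w\in\cS$ equals $f$ a.e. on $\W$, and $\mu,\nu$ are finite nonnegative measures on a strip of $X$ with $\nu\ge\nu_w$. One should think of $\mu$ as conduction across cracks and of $\nu-\nu_w$ as additional surface.

A medium defines a bilinear form on $\cT$:
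\[
a(\Phi,\Psi)=\int\n\big(\Phi[w]\big)\cdot\n\big(\Psi[w]\big)+\int\p_t\Phi\,\p_t\Psi\,d\mu+\int\frac\Phi t\,\frac\Psi t\,d\nu .
\]
Here $\Phi/t$ is extended continuously to $t=0$. We write $a(\Phi)=a(\Phi,\Phi)$, and $t$ also denotes the function $(x,t)\mapsto t$. Let $H$ be the associated Hilbert space, namely the closure of the triples $(\n(\Phi[w]),\p_t\Phi,\Phi/t)$ in $L^2(\R^n)\times L^2(\mu)\times L^2(\nu)$. The last two components of $P\in H$ are denoted by $\p_tP$ and $P/t$.

For $g\in C^1_b$ let $\cT_g=\{\Phi\in\cT:\Phi[w]=g\text{ a.e. on }\W\}$, which contains $gt/f$. Let $P_g$ be the element of least norm in the closure of $\cT_g$. It is the projection of $gt/f$ onto $\cT_0^\perp$, so $g\mapsto P_g$ is linear and continuous on $C^1_b$. For $\Phi\in\cT_g$,
\begin{equation}\label{eq:orth}
a(P_{g'},\Phi)=a(P_{g'},P_g),\qquad a(\Phi)=a(P_g)+a(\Phi-P_g).
\end{equation}
The heat loss and the cost of the medium, whatever its own datum, are
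\[
Q=a(P_\phi,P_1),\qquad G=Q+C_0|\{w>0\}|.
\]

A medium with datum $f$ is \emph{balanced} if $P_f=t$. We identify a function $w$ with the medium $(w,0,\nu_w)$. This medium is balanced exactly when $w$ is a steady state with datum $f$. If $f=\phi$, we then recover the $Q$ and $G$ of the introduction.

The following lemma is the maximum principle in this setting.

\begin{lemma}\label{lem:max}
In any medium the following hold.
\begin{itemize}
\item[(i)] For every datum $g$ and $\e>0$ there is $\Phi\in\cT_g$ with $0\le\Phi\le\sup g+\e$ and $a(\Phi-P_g)\le\e$. If the medium is balanced with datum $f$ and $g\le cf$, we may also require $\Phi\le(c+\e)t$.
\item[(ii)] If $g\in C^1_b$ is nonnegative, then $P_g/t\ge0$ $\nu$-a.e. and $a(P_1,P_g)\ge0$. In particular, $mP_1/t\le P_\phi/t\le MP_1/t$ and $Q\ge m\,a(P_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $\eta>0$ choose $T\in C^1(\R)$ with $0\le T'\le1+\eta$, such that $T=0$ on $(-\infty,0]$, $T$ is the identity on $[\inf g,\sup g]$, and $T\le\sup g+\eta$. If $\Psi\in\cT_g$ is close to $P_g$, then $T\circ\Psi\in\cT_g$ and $a(T\circ\Psi)\le(1+\eta)^2a(\Psi)$. By \eqref{eq:orth}, $\Phi=T\circ\Psi$ is also close to $P_g$. In the balanced case we have $P_g=(c+\eta)t-P_{(c+\eta)f-g}$. By what was just shown we may then start from $\Psi\le(c+\eta)t$, and $T(s)\le(1+\eta)s_+$ gives the additional bound.

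The first claim of (ii) follows by applying (i) to $g+\e$. For the second, take $T$ with $T(0)=0$, $T=1$ on $[1,\infty)$ and $0\le T'\le1+\eta$. Composition with $T$ maps $\cT_{1+\e g}$ into $\cT_1$. Letting $\eta\searrow0$ gives $a(P_1)\le a(P_1+\e P_g)$, and we differentiate at $\e=0$.
\end{proof}

\section{The Key Estimate}

A steady state $v$ with datum $1$ will be called an \emph{inward minimizer} if $G(v)\le G(v1_{A'})$ whenever $A'\supset\W$ and $v1_{A'}\in\cS$. The cost is still computed with $\phi$, so $v$ plays the part of the adjoint state.

\begin{theorem}\label{thm:key}
An inward minimizer satisfies $v\ge\delta$ a.e. on $\{v>0\}$, with $\delta$ given by \eqref{eq:delta}.
\end{theorem}

We will delete the part of $A=\{v>0\}$ where $v$ lies under a barrier. Fix $\rho\in C^1(\R^n)$ with $\rho\ge0$ and $|\n\rho|\le h$. Put $z=-\log v-\rho$ on $A$, and for $s>0$ let
\[
E_s=\{x\in A:z>s\},\qquad X_s=\{t<e^{-s-\rho(x)}\},\qquad\Gamma_s=\p^*\{ve^\rho>e^{-s}\}\sm J_v .
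\]
The set $E_s$ is disjoint from $\W$. The coarea formula for the functions $\max\{ve^\rho,\e\}\in SBV_{loc}$ gives
\begin{equation}\label{eq:coarea}
\int_Ag\,|\n z|=\int_\R\int_{\Gamma_s}g\ ds
\end{equation}
for Borel $g\ge0$.

Since $v\n z\in L^2(A)$, for a.e. $s$ we have $\int_{\Gamma_s}v^2(1+|\n z|)<\infty$, and $v=e^{-s-\rho}$ and $\n z\ne0$ a.e. on $\Gamma_s$. Also, for a.e. $s$, $|\{z=s\}|=0$ and $\nu_v$ does not charge the graph of $e^{-s-\rho}$. For such $s$, the function $v_s=v1_{A\sm E_s}$ lies in $\cS$. The measure $\nu_{v_s}$ is the sum of the restriction of $\nu_v$ to $X\sm X_s$ and the lift of $hv^2\cH^{n-1}|_{\Gamma_s}$ to the graph of $v$. Set
\[
I(s)=\int_{\Gamma_s}v^2,\qquad p=-\frac{\n v}{v}\cdot\frac{\n z}{|\n z|}\ge|\n z|-h,\qquad\Lambda=\frac Mm .
\]

\begin{lemma}\label{lem:level}
For a.e. $s>0$,
\begin{equation}\label{eq:level}
\int_{E_s}|\n v|^2+\nu_v(X_s)=\int_{\Gamma_s}v^2p\le\Lambda^2h\,I(s)-\frac{C_0}m|E_s|.
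\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi\in\cT$ have compact support, and let $\chi(0)=0$ with $\chi'\in C_c^\infty(0,\infty)$. Test the equation of $v$ with $\Phi\,\chi(-\log t-\rho)\in\cT_0$ and use \eqref{eq:coarea}. As $\chi'$ is arbitrary, for a.e. $s>0$ we obtain
\begin{equation}\label{eq:green}
\int_{E_s}\n v\cdot\n\big(\Phi[v]\big)+\int_{X_s}\frac\Phi t\,d\nu_v=\int_{\Gamma_s}\Phi[v]\,v\,p .
\end{equation}
By using a countable $C^1$-dense family and then cutoffs, we may take the exceptional set of $s$ to be the same for all $\Phi\in\cT$. The choice $\Phi=t$ gives the equality in \eqref{eq:level}.

Let primes denote objects belonging to the medium $v_s$. The classes $\cT_g$ are the same for $v$ and $v_s$, and \eqref{eq:green} says that
\[
a'(t,\Phi)-a(t,\Phi)=L(\Phi):=\int_{\Gamma_s}\Phi[v]\,v\,(h-p).
\]
Consider the linear functional $D(g)=a'(P_1',P_g')-a(P_1,P_g)$. Inward minimality gives $C_0|E_s|\le D(\phi)$. Let $y$ be the function $P'_1/t-1$, read on the lift of $\Gamma_s$. Since $t\in\cT_1$ and $P_1=t$, \eqref{eq:orth} yields
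\[
D(1)=L(t)-a'(P_1'-t)\le\int_{\Gamma_s}v^2(h-p-hy^2).
\]
For the same reason, $L(\Phi_j)\to D(g)$ whenever $\Phi_j\in\cT_g$ converges to $P'_g$ in $H'$. Take $g=\phi-m+\e$, and choose $\Phi_j\ge0$ by Lemma \ref{lem:max}(i). As $h-p\le2h$, part (ii) of that lemma gives
\[
D(g)\le2h\int_{\Gamma_s}v^2\,\frac{P'_g}t\le2h(M-m+\e)\int_{\Gamma_s}v^2(1+y).
\]
Letting $\e\searrow0$ and writing $D(\phi)=mD(1)+D(\phi-m)$, we find
\[
\frac{C_0}m|E_s|\le\int_{\Gamma_s}v^2\Big(h\big[1-y^2+2(\Lambda-1)(1+y)\big]-p\Big).
\]
The square bracket equals $\Lambda^2-(y+1-\Lambda)^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $V(s)=|E_s|$. By \eqref{eq:coarea}, $\int_{\Gamma_s}|\n z|^{-1}\le-V'(s)$ for a.e. $s$. Since $K=1+\Lambda^2$, Lemma \ref{lem:level} implies
\[
\frac{C_0}mV+\int_{\Gamma_s}v^2|\n z|\le Kh\,I .
\]
Recall that $v\le e^{-s}$ on $\Gamma_s$. The inequality $Kh-|\n z|\le K^2h^2/(4|\n z|)$ and the Cauchy--Schwarz inequality give, respectively,
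\begin{equation}\label{eq:ode}
\frac{4C_0}{mK^2h^2}\,e^{2s}\,V\le-V',\qquad I\le-Kh\,e^{-2s}\,V'.
\end{equation}
As $V$ is nonincreasing, lower bounds for $-V'$ may be integrated.

We first take $\rho=0$ and show that $V$ vanishes for large $s$. If it does not, \eqref{eq:ode} gives $V(s+1)\le V(s)/2$ for large $s$. By \eqref{eq:level}, the total variation of $v^21_{E_s}=v^2-v_s^2$ is at most
\[
2\int_{E_s}v|\n v|+h^{-1}\nu_v(X_s)+I\le CI .
\]
This function is at least $e^{-2s-2}$ on $E_s\sm E_{s+1}$. The Sobolev inequality in $BV$ and \eqref{eq:ode} then give $V^{1-1/n}\le-CV'$ for a.e. large $s$, which is incompatible with $V>0$.

Hence $\ell=\operatorname{ess\,sup}_A(-\log v)$ is finite, and we may assume $\ell>0$. For small $\e>0$, let $x_0$ be a density point of $\{0<v<e^{\e-\ell}\}$, and now take
\[
\rho(x)=h\big(\sqrt{\e^2+|x-x_0|^2}-\e\big).
\]
Define $r(s)$ by $|B_{r(s)}|=V(s)$. For $0<s<\ell-\e$ we have $V(s)>0$, and $\rho<\ell-s$ a.e. on $E_s$. Therefore
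\begin{equation}\label{eq:rup}
0<r(s)\le\frac{\ell-s}h+\e .
\end{equation}
Almost every point of $\p^*E_s\sm\Gamma_s$ is a jump point of $v$ with a trace in $[e^{-\ell},e^{-s-\rho})$. By \eqref{eq:level} and \eqref{eq:ode},
\[
\Per(E_s)\le e^{2\ell}\big(I+h^{-1}\nu_v(X_s)\big)\le e^{2\ell}KI\le-K^2h\,e^{2(\ell-s)}V'.
\]
The isoperimetric inequality turns this into $-r'\ge e^{-2(\ell-s)}/(K^2h)$, and so
\begin{equation}\label{eq:rdown}
r(s)\ge\frac{e^{-2\e}-e^{-2(\ell-s)}}{2K^2h}.
\end{equation}

Let $d=1-e^{-2\ell}$, and define $0<s_1<s_2<\ell$ by
\[
e^{-2(\ell-s_1)}=1-\tfrac34d,\qquad e^{-2(\ell-s_2)}=1-\tfrac14d .
\]
Then $e^{2s_2}-e^{2s_1}=\frac12(e^{2\ell}-1)$, and $\ell-s_1\le d\log2$ by convexity. Integrating the first inequality of \eqref{eq:ode} from $s_1$ to $s_2$ gives
\[
\frac{C_0}{mK^2h^2}\big(e^{2\ell}-1\big)\le n\log\frac{r(s_1)}{r(s_2)} .
\]
By \eqref{eq:rup} and \eqref{eq:rdown}, the upper limit of the ratio as $\e\searrow0$ is at most $8K^2\log2<6K^2$. Thus $e^{2\ell}\le\delta^{-2}$.
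\end{proof}

\section{Existence of Minimizers}

We minimize $G$ over all media and then show that a minimizer can be chosen to be a function. A single lemma provides both the compactness and the passage between the state and its adjoint.

\begin{lemma}\label{lem:limit}
Let $(w_k,\mu_k,\nu_k)$ be media with bounded costs and with heat losses $Q_k$, and let $f$ be either $1$ or $\phi$. There is a balanced medium $(w,\mu,\nu)$ with datum $f$ such that, along a subsequence,
\[
Q=\lim Q_k,\qquad|\{w>0\}|\le\liminf|\{w_k>0\}|.
\]
If the sequence is constant and $\p_tP_f=0$ $\mu_k$-a.e., then we may take $\mu=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:max}(ii), both $a_k(P_1)$ and $|\{w_k>0\}|$ are bounded. So is $a_k(P_\phi)$, because
\[
a_k(\phi\Phi)\le2M^2a_k(\Phi)+8\|\n\phi\|_\infty^2|\{w_k>0\}|
\]
for $\Phi\in\cT_1$ with $0\le\Phi\le2$.

Choose $\Phi_k\in\cT_f$ by Lemma \ref{lem:max}(i) with $\e=1/k$, and set $\tilde w_k=\Phi_k[w_k]$. Let $\tilde\mu_k$ and $\tilde\nu_k$ be the images of $(\p_t\Phi_k)^2\mu_k$ and $(\Phi_k/t)^2\nu_k$ under $(x,t)\mapsto(x,\Phi_k(x,t))$. These measures live on a fixed strip, $\tilde\nu_k\ge\nu_{\tilde w_k}$, and
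\[
\int|\n\tilde w_k|^2+\tilde\mu_k(X)+\tilde\nu_k(X)=a_k(\Phi_k)\le C .
\]
By Lemma \ref{lem:sbv}, along a subsequence $Q_k$ converges and
\[
\tilde w_k\to w\ \text{a.e.},\qquad\gamma_{\tilde w_k}+\tilde\mu_k\overset{*}{\rightharpoonup}\gamma_w+\mu,\qquad\tilde\nu_k\overset{*}{\rightharpoonup}\nu,
\]
with $\mu\ge0$ and $\nu\ge\nu_w$. This defines a medium with datum $f$. The volume inequality follows from $\{\tilde w_k>0\}\subset\{w_k>0\}$.

Let $\Psi\in\cT$ have compact support, with $\Psi(x,f(x))=g(x)$ on $\W$. The functions $\Psi_k=\Psi(x,\Phi_k)$ belong to the class $\cT_g$ of the $k$th medium, and $a_k(\Psi_k)\le C$. By \eqref{eq:orth}, $a_k(\Phi_k,\Psi_k)=a_k(P_f,P_g)+o(1)$. On the other hand,
\[
a_k(\Phi_k,\Psi_k)=\int(\n_x\Psi)[\tilde w_k]\cdot\n\tilde w_k+\int\p_t\Psi\,d(\gamma_{\tilde w_k}+\tilde\mu_k)+\int\frac\Psi t\,d\tilde\nu_k\longrightarrow a(t,\Psi).
\]
Compactly supported functions are dense in $\cT_0$, so the choice $g=0$ shows that the limit is balanced. Choosing $g$ with $\{f,g\}=\{1,\phi\}$ gives $Q=\lim Q_k$.

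Under the final assumption, $\tilde\mu_k(X)\to0$ and $\n\tilde w_k$ converges strongly in $L^2$. By Lemma \ref{lem:sbv} its limit equals $\n w$ on $\{w>0\}$, so $\mu$ is carried by $\{t=0\}$. On that set $\p_t\Phi=\Phi/t$, and we may replace $(\mu,\nu)$ by $(0,\mu+\nu)$ without changing $a$.
\end{proof}

\begin{lemma}\label{lem:opt}
If $(w,\mu,\nu)$ minimizes $G$ among all media, then $\p_tP_1\,\p_tP_\phi=0$ $\mu$-a.e. If it is also balanced, with datum $1$ or $\phi$, then $\nu=\nu_w$.
\end{lemma}

\begin{proof}
Suppose a perturbed medium has the form $a^\e=a+\e b$, where $b$ is symmetric and $|b(\Phi,\Phi)|\le a(\Phi)$. For small $\e>0$ the space $H$ is unchanged, and $P^\e_\phi\to P_\phi$ as $\e\searrow0$. Using \eqref{eq:orth} for both forms,
\[
Q^\e=a^\e(P^\e_\phi,P_1)=Q+\e\,b(P^\e_\phi,P_1).
\]
Minimality therefore gives $b(P_\phi,P_1)\ge0$.

Replacing $\mu$ by $(1+\e\theta)\mu$, with an arbitrary Borel function $|\theta|\le1$, proves the first claim. Replacing $\nu$ by $\nu-\e(\nu-\nu_w)$ gives
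\[
\int\frac{P_\phi}t\,\frac{P_1}t\,d(\nu-\nu_w)\le0 .
\]
By Lemma \ref{lem:max}(ii), the integrand is at least $m$ if $P_1=t$, and at least $1/M$ if $P_\phi=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variable}, apart from the planar statement]
Media exist: take the indicator function of a ball containing $\W$. Apply Lemma \ref{lem:limit} to a minimizing sequence, with $f=1$. We obtain a minimizing medium with $P_1=t$, and Lemma \ref{lem:opt} gives $\p_tP_\phi=0$ $\mu$-a.e.

Now apply Lemma \ref{lem:limit} to this fixed medium, with $f=\phi$. The result is a balanced minimizer $(u,0,\nu)$ with datum $\phi$, and $\nu=\nu_u$ by Lemma \ref{lem:opt}. Thus $u$ is a steady state which minimizes $G$ among all media.

It follows that any optimal steady state $u$ minimizes $G$ among all media. Testing \eqref{eq:steady} with $(t-M)_+^2$ shows that $(u-M)_+$ has neither gradient nor jumps, so $u\le M$. Apply Lemma \ref{lem:limit} to $u$ with $f=1$. By Lemma \ref{lem:max}(i), the functions in its proof may be chosen with $\Phi_k\le(1/m+1/k)t$. Together with Lemma \ref{lem:opt}, this produces a steady state
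\begin{equation}\label{eq:adjoint}
v=\lim\Phi_k[u]\le\min\{1,u/m\}
\end{equation}
with datum $1$ and $Q(v)=Q(u)$, which also minimizes $G$. Hence $\{v>0\}=\{u>0\}$ up to a null set, and Theorem \ref{thm:key} gives $u\ge mv\ge m\delta$ there. In particular $u\in SBV$ and $\cH^{n-1}(J_u)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi\equiv1$ and $m=M=1$. If $w\in\cS$ equals $1$ on $\W$, then $F(w)=G(w)+a(t-P_1)$ by \eqref{eq:orth}. So $F\ge G$, with equality exactly for steady states. An optimal steady state minimizes $G$ among all media and is admissible in \eqref{eq:F}. Hence the minimizers of $F$ are precisely the optimal steady states. Now $K=2$, and $4\log24<13$.
\end{proof}

\section{Sharpness of the Estimate}

In this section $\phi\equiv1$. The dependence on $n$ comes from an array of cylindrical holes, which remains minimal inside a cylinder whose radius is proportional to $n$.

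Let $n\ge3$, $k=n-2$, $R=k/4$, and $0<R'<R$. Write $x=(x',x'')\in\R^2\times\R^k$ and $d=\operatorname{dist}(x',4\mathbb Z^2)$. For $L\in4\mathbb N+2$ put
\begin{gather*}
D=(-L,L)^2\times B^k_R,\qquad D_0=(-L+\tfrac12,L-\tfrac12)^2\times B^k_{R'},\\
A_*=D\cap\{d>1\},\qquad\Sigma=D\cap\{d=1\},\qquad\W=A_*\sm\overline{D_0}.
\end{gather*}

\begin{lemma}\label{lem:calib}
Up to null sets, $A_*$ is the only minimizer of $\Per(E)+|E|$ among sets $E\supset\W$.
\end{lemma}

\begin{proof}
Intersecting with the convex set $D$ does not increase perimeter, so we need only consider $E\subset D$. Let $\theta=\frac\pi2\min\{d-1,1\}$ and
\[
Y=\Big(\cos\theta\;\n d,\ \sin\theta\;\frac{x''}R\Big).
\]
This field is Lipschitz, satisfies $|Y|\le1$ on $\overline D$, and equals the inner normal of $A_*$ on $\Sigma$. Its divergence is $4$ where $d>2$, and
\[
\dvg Y=\frac{\cos\theta}d+\Big(4-\frac\pi2\Big)\sin\theta\qquad\text{where }d<2 .
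\]
For $d<2$ we have $|\sin\theta|\ge|d-1|$ and $|d^{-1}\cos\theta-1|\le2|d-1|$. Since $4-\frac\pi2>2$, the function $\dvg Y-1$ has the strict sign of $d-1$.

The set $S=\p A_*\cap\p D$ is contained in $\p^*E$ up to a null set, with the same normal, because $\W\subset E\subset D$. Applying the divergence theorem on $E$ and on $A_*$, we get
\[
\cH^{n-1}(\p^*E\sm S)\ge-\int_{\p^*E\sm S}Y\cdot N_E=\cH^{n-1}(\Sigma)+\int(1_{A_*}-1_E)\dvg Y .
\]
Hence $\Per(E)+|E|\ge\Per(A_*)+|A_*|+\int_{E\triangle A_*}|\dvg Y-1|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For the first claim, let $u$ be a minimizer for the body $B_r$. By the isoperimetric inequality,
\[
Q(u)=h\int_{J_u}\overline u+\underline u\ge h\delta_*\Per(\{u>0\})\ge h\delta_*\Per(B_r).
\]
Comparison with $(1-\sqrt{C_0}\operatorname{dist}(x,B_r))_+$ gives $Q(u)\le2C_0|B_{r+1/\sqrt{C_0}}\sm B_r|$. Letting $r\to\infty$ we find $h\delta_*\le2\sqrt{C_0}$.

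For the second claim we may assume $n\ge3$. Suppose that $\delta_*(n,\lambda_j)^{-2}\le1+2\kappa\lambda_j$ along a sequence $\lambda_j\searrow0$. We must show $\kappa\ge\pi k/256$. Take $h=C_0=\lambda_j$, let $u_j$ be a minimizer for the body $\W$ above, and let $A_j=\{u_j>0\}$. Then
\[
y_j=\frac{1_{A_j}-u_j}{\lambda_j}\in[0,\kappa].
\]
Comparing $u_j$ with $1_{A_*}$,
\[
(1-\kappa\lambda_j)^2\,\cH^{n-1}(J_{u_j})+|A_j|\le\Per(A_*)+|A_*| .
\]
Since $\p^*A_j\subset J_{u_j}$ up to a null set, compactness and Lemma \ref{lem:calib} show that $A_j\to A_*$, and that both $\Per(A_j)$ and $\cH^{n-1}(J_{u_j})$ tend to $\Per(A_*)$. Consequently the measures $\cH^{n-1}|_{J_{u_j}}$ and $(\overline u_j+\underline u_j)\cH^{n-1}|_{J_{u_j}}$ converge to $\cH^{n-1}|_{\p A_*}$, together with their masses.

For $\zeta\in C^1_c(D_0)$, the functions $(1-u_j)1_{A_j}$ and $\zeta1_{A_j}$ are admissible in \eqref{eq:steady}. They give
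\[
\int|\n y_j|^2\le\kappa\int_{J_{u_j}}\overline u_j+\underline u_j,\qquad\int\n y_j\cdot\n\zeta=\int_{J_{u_j}}(\overline u_j+\underline u_j)\zeta .
\]
By Ambrosio's theorem, a subsequence of $y_j$ converges to a function $y$ which vanishes outside $A_*$ and has no jumps inside $A_*$. Thus $y\in H^1(A_*)$, and
\[
0\le y\le\kappa,\qquad\int_{A_*}|\n y|^2\le CL^2,\qquad\int_{A_*}\n y\cdot\n\zeta=\int_\Sigma\zeta ,
\]
with $C$ independent of $L$.

Take $\zeta=\eta(x')g(x'')$ with $g\in C_c^\infty(B^k_{R'})$. Here $0\le\eta\le1$ is a cutoff which equals $1$ on $[1-L,L-1]^2$ and has $|\n\eta|\le C$. The term containing $\n\eta$ is $O(L^{3/2})$. The square contains $L^2/4$ unit circles, so the function $\bar y_L(x'')=(4L^2)^{-1}\int\eta y\,dx'\in[0,\kappa]$ satisfies
\[
-\int\bar y_L\,\Delta g=\frac\pi8\int g+O(L^{-1/2}).
\]
A weak-$*$ limit as $L\to\infty$ is a function $0\le\bar y\le\kappa$ with $-\Delta\bar y=\pi/8$ in $B^k_{R'}$. The maximum principle gives $\kappa\ge\bar y(0)\ge\pi R'^2/(16k)$. Now let $R'\nearrow k/4$.
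\end{proof}

\section{Density Properties in the Plane}

Let $n=2$, let $u$ be an optimal steady state with datum $\phi$, and let $v$ be given by \eqref{eq:adjoint}. We first rewrite the heat loss as a positive energy plus a term which local competitors do not change.

The functions $\Phi_k$ in \eqref{eq:adjoint} converge to $P_1$ in $H$. Hence $\Phi_k[u]\to v$ in the norm of $BV$, and the gradients and the two traces on $J_u$ converge in $L^2$. In particular $J_v\subset J_u$ up to a null set. Write
\[
\langle\zeta_1,\zeta_2\rangle=\int\n\zeta_1\cdot\n\zeta_2+h\int_{J_u}\zeta_1^+\zeta_2^++\zeta_1^-\zeta_2^-,
\]
where $\pm$ label the sides of $J_u$.

Let $\zeta=\Theta(x,u,v)$, where $\Theta$ is $C^1$ with bounded derivatives and $\Theta(x,0,0)=0$, and put $g=\Theta(x,\phi,1)$. Passing to the limit in \eqref{eq:orth} with $\Theta(x,t,\Phi_k)\in\cT_g$ gives
\[
\langle u,\zeta\rangle=a(P_\phi,P_g),\qquad\langle v,\zeta\rangle=a(P_1,P_g).
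\]
On $A=\{u>0\}$ the pair $(u,v)$ stays in a compact subset of $(0,\infty)^2$. So functions such as $1_A\log(u/v)$ are of this form. Define
\[
w=\sqrt{uv},\qquad\sigma=\tfrac12(v\n u-u\n v).
\]
Then
\begin{equation}\label{eq:sigma}
\int\sigma\cdot\n\zeta=\tfrac12\langle u,v\zeta\rangle-\tfrac12\langle v,u\zeta\rangle=\tfrac12a(P_\phi,P_g)-\tfrac12a(P_1,P_{\phi g})=:b(g).
\end{equation}
In particular $\dvg\sigma=0$ outside $\overline\W$, and $b(\log\phi)=2\int_A|\sigma|^2/w^2$. Since $\n u\cdot\n v=|\n w|^2-|\sigma|^2/w^2$ on $A$, we arrive at
\begin{equation}\label{eq:Qe}
Q(u)=\langle u,v\rangle=e(\R^2)-b(\log\phi),
\end{equation}
where $e$ is the measure
\[
e(B)=\int_{A\cap B}|\n w|^2+\frac{|\sigma|^2}{w^2}+h\int_{J_u\cap B}(w^+)^2+(w^-)^2 .
\]

Fix $x_0\notin\overline\W$ and consider the disks $B=B_r(x_0)$ with $r<\operatorname{dist}(x_0,\W)$. There $\sigma=\n^\perp\chi$ for some $\chi\in H^1$. For a.e. $r$ such that $\p B\cap J_u=\emptyset$, both $w$ and $\chi$ lie in $H^1(\p B)$. On such a circle either $w\ge\sqrt m\,\delta$, or else $w=0$ and $\chi$ is constant. Replace $w$ and $\chi$ inside $B$ by their harmonic extensions, and call the resulting pair $(\tilde w,\tilde\sigma)$. Define $\tilde e$ in the same way as $e$, using $\tilde w$, $\tilde\sigma$, $\{\tilde w>0\}$ and $J_{\tilde w}$.

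\begin{lemma}\label{lem:replace}
For a.e. such $r$, we have $e(B)\le\tilde e(B)+C_0\pi r^2$.
\end{lemma}

\begin{proof}
Use \eqref{eq:sigma} with $\zeta$ equal to $\Theta[w]$ times a radial cutoff, for $\Theta$ in a countable dense subset of $\cT$. For a.e. $r$ and all $\Theta\in\cT$ this gives the first equality in
\[
\int_B\sigma\cdot\n\big(\Theta[w]\big)=\int_{\p B}\Theta[w]\,\sigma\cdot N=\int_B\tilde\sigma\cdot\n\big(\Theta[\tilde w]\big).
\]
The second is an integration by parts. Hence $\int\tilde\sigma\cdot\n(\Theta[\tilde w])=b(g)$ whenever $\Theta[\tilde w]=g$ on $\W$.

We work in the medium $\tilde w$, which has datum $\sqrt\phi$ and form $\tilde a$. Let $U\in\cT_\phi$ and $V\in\cT_1$ be nonnegative, and let $\e>0$. Expanding the square, and using $U/(U+\e)\le1$ in the surface term,
\[
\tilde a\Big(U,\frac{t^2}{U+\e}\Big)\le\tilde a(t)-\int\big|\n\tilde w-\tilde w\n\log(U[\tilde w]+\e)\big|^2 .
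\]
The same holds for $V$. With $\Theta=\frac12\log\frac{U+\e}{V+\e}\in\cT$, averaging the two inequalities gives
\begin{align*}
\tfrac12\tilde a\Big(U,\frac{t^2}{U+\e}\Big)+\tfrac12\tilde a\Big(V,\frac{t^2}{V+\e}\Big)&\le\tilde a(t)-\int\tilde w^2\big|\n(\Theta[\tilde w])\big|^2\\
&\le\tilde e(\R^2)-2\int\tilde\sigma\cdot\n\big(\Theta[\tilde w]\big)\\
&=\tilde e(\R^2)-b\Big(\log\frac{\phi+\e}{1+\e}\Big).
\end{align*}
Let $U\to\tilde P_\phi$ and $V\to\tilde P_1$ as in Lemma \ref{lem:max}(i). The quotients on the left stay bounded in $\tilde H$, and they belong to $\cT_{\phi/(\phi+\e)}$ and $\cT_{\phi/(1+\e)}$. Using \eqref{eq:orth} and then letting $\e\searrow0$, we obtain $Q(\tilde w)\le\tilde e(\R^2)-b(\log\phi)$. The lemma now follows from \eqref{eq:Qe}, from $G(u)\le G(\tilde w)$, and from $\tilde e\le e$ outside $B$.
\end{proof}

\begin{proof}[Proof of the planar statement in Theorem \ref{thm:variable}]
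Let $\mathcal E(r)=e(B_r(x_0))$ for $r<\min\{1,\operatorname{dist}(x_0,\W)\}$, and let $c=hm\delta^2$. By the coarea formula, for a.e. $r$,
\[
\mathcal E'(r)\ge\int_{A\cap\p B}\Big(|\n w|^2+\frac{|\sigma|^2}{w^2}\Big)+c\,\#(J_u\cap\p B).
\]
If $\mathcal E'(r)<c$, the circle misses $J_u$, and the oscillation of $w$ on it is at most $C\sqrt r$. A harmonic function $f$ satisfies $\int_B|\n f|^2\le r\int_{\p B}|\p_\tau f|^2$. Hence $\tilde e(B)\le(1+C\sqrt r)\,r\mathcal E'(r)$, and Lemma \ref{lem:replace} gives $\mathcal E\le r\mathcal E'+Cr^{3/2}$.

In all cases, then, $r\mathcal E'\ge\min\{cr,\mathcal E-Cr^{3/2}\}$ a.e., with $C$ independent of $x_0$. As $\mathcal E$ is nondecreasing, so is
\[
r\longmapsto\min\Big\{\frac{\mathcal E(r)}r,\,c\Big\}+2C\sqrt r .
\]
At $\cH^1$-a.e. point $x_0\in J_u\sm\overline\W$, rectifiability gives $\liminf_{r\searrow0}\mathcal E(r)/r\ge2c$. At such points $\mathcal E(r)\ge cr/2$ for all $r<\min\{r_0,\operatorname{dist}(x_0,\W)\}$, with $r_0$ independent of the point. By approximation, the same holds at every point outside $\overline\W$ of the support $\Sigma_u$ of $\cH^1|_{J_u}$.

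On the other hand, $e(B_r(x))=o(r)$ for $\cH^1$-a.e. $x\notin J_u$, by the density theorems of \cite[Section 2.8]{AFP}. Therefore $\cH^1(\Sigma_u\sm(J_u\cup\overline\W))=0$. On a disk disjoint from $\Sigma_u\cup\overline\W$, the function $u$ is in $H^1$ and takes values in $\{0\}\cup[m\delta,M]$. So it either vanishes there, or it is positive and, by \eqref{eq:steady}, harmonic.
\end{proof}

\end{document}
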